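\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\pre}{\preccurlyeq}
\newcommand{\Word}{\textsc{Word}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Generating random braids by recursive decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gebhardt and Gonz\'alez-Meneses proved that a uniformly random positive braid with $n$ strands and length $k$ can be generated in time polynomial in $n$ and~$k$. We give a short proof of this theorem, with a slightly smaller complexity bound.

The proof splits a lexicographically maximal braid word into two smaller ones that are related by at most one inequality, so that braids can be counted and generated like binary trees. The only result on braids that we assume is Garside's cancellation lemma.
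\end{abstract}

\section{Introduction}\label{S:introduction}

Experiments with braids require a source of random elements, usually taken from the monoid $B_n^+$ of positive braids on $n$ strands. A product of $k$ random Artin generators is easy to obtain, but it is far from uniformly distributed. For instance, if $n\ge 2k$, the braid $\sigma_1\sigma_3\cdots\sigma_{2k-1}$ is represented by $k!$ words, whereas $\sigma_1^k$ is represented by only one.

Gebhardt and Gonz\'alez-Meneses~\cite{GGM} gave an algorithm that produces an exactly uniform element of length $k$ in $B_n^+$. They bounded its complexity by $O(n^4\ln n\ k^{\alpha+2})$, where $\alpha=\log_2 3$ \cite[Theorem~2.3 and Proposition~7.1]{GGM}. Their algorithm builds a lexicographic representative from left to right. To prove that it works, they classify the sets of prefixes that are forbidden after a given word, and establish a list of invariants of these sets. They then count continuations by inclusion-exclusion, using Bronfman's formula for the growth function and a procedure that follows two strands through successive least common multiples. They also show that an automaton for the lexicographic representatives needs exponentially many states, which rules out the standard methods for regular languages. The automaton is studied further in~\cite{FG1}. We do not know of another proof of their theorem.

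In this paper we show that the same language has an unambiguous context-free grammar of polynomial size. Let $L$ be the set of lexicographically maximal braid words, let $P\subset L$ consist of the empty word $\epsilon$ and the words starting with $\sigma_1$, and let $u^+$ be the word $u$ with all indices increased by one. The grammar is
\[
  L=\{u^+v \mid u\in L,\ v\in P\},\qquad
  P=\{\epsilon\}\cup\{\sigma_1u^+v \mid u,v\in P,\ d(v)\le g(u)\},
\]
where $d$ and $g$ are two quantities that can be read off a word. The theorem then follows by the usual recursive method of random generation \cite{Wilf,HC,FZV}, with complexity $O(n^4k^{\alpha+2})$. Sets of forbidden prefixes, inclusion-exclusion, permutation braids and the growth function are not needed.

Several ingredients have been used before. Working with lexicographic representatives is the starting point of~\cite{GGM}, and our Lemma~\ref{L:run}, for which we give a direct proof, corresponds to part of \cite[Lemma~4.7]{GGM}. The first identity above is the standard factorisation along a parabolic submonoid; see for example~\cite{Dehornoy}. Without its inequality, the second identity is the classical decomposition of half-pyramids of dimers (see~\cite{BMR}), and Abbes and Jug\'e~\cite{AJ} use pyramids to generate random elements of trace monoids. The inequality is a recursive form of the list of reducible words found by Bokut, Fong, Ke and Shiao~\cite{BFKS}, whose theorem we do not use. Finally, Flores and Gonz\'alez-Meneses~\cite{FG2} showed that $P$ is counted by the leading root of the partial theta function, for which Prellberg~\cite{Prellberg} has given other tree models.

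The paper is organised as follows. Section~\ref{S:structure} states the theorem and recalls the recursive method. Section~\ref{S:pyramids}, which contains all the arguments about braids, proves the two identities. In Section~\ref{S:counting} we turn them into recurrences, and in Section~\ref{S:complexity} we estimate the cost, which completes the proof. Section~\ref{S:complements} is not needed for the theorem. It recovers two further results of~\cite{GGM}: the selection of the $r$-th word in lexicographic order, and the exponential lower bound for automata.

\section{Structure of the algorithm}\label{S:structure}

We consider finite words in the letters $\sigma_1,\sigma_2,\dots$. We write $x=y$ if two words are identical, and $x\equiv y$ if they represent the same positive braid, that is, if they are connected by the relations
\[
  \sigma_i\sigma_j\equiv\sigma_j\sigma_i \quad (|i-j|\ge2),\qquad
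  \sigma_i\sigma_j\sigma_i\equiv\sigma_j\sigma_i\sigma_j \quad (|i-j|=1).
\]
These relations preserve the length $|x|$ of a word and the set of letters occurring in it. Hence a braid has finitely many representatives, and $B_n^+$ consists of the braids whose representatives only involve $\sigma_1,\dots,\sigma_{n-1}$.

\begin{definition}
The {\bf lex-representative} of a positive braid is its greatest representative in the lexicographic order with $\sigma_1<\sigma_2<\cdots$. We denote by $L$ the set of all lex-representatives, and by $L_{n,k}$ the set of those that have length $k$ and only involve $\sigma_1,\dots,\sigma_{n-1}$.
\end{definition}

Thus $L_{n,k}$ is in bijection with the set of braids of length $k$ in $B_n^+$. We take the greatest representative, as in~\cite{FG1,FG2}, because it makes the notation independent of~$n$. The substitution $\sigma_i\mapsto\sigma_{n-i}$ turns it into the smallest representative used in~\cite{GGM}.

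Our cost model is that of~\cite{GGM}. Adding $N$-bit integers costs $O(N)$, multiplying them costs $O(N^\alpha)$ with $\alpha=\log_23$, operations on indices have unit cost, and a uniformly random integer in a given range is available.

\begin{theorem}\label{T:main}
There is an algorithm which, given $n\ge2$ and $k\ge1$, generates a braid of length $k$ in $B_n^+$ with uniform probability, as a word in the Artin generators. It draws one random integer, its worst-case complexity is $O(n^4k^{\alpha+2})$, and it stores $O(n^3k)$ integers of $O(k\ln n)$ bits.
\end{theorem}

The {\it shift} $w^+$ of a word $w$ is obtained by replacing every $\sigma_i$ by $\sigma_{i+1}$. The words equivalent to $w^+$ are the shifts of the words equivalent to $w$, so $w\in L$ if and only if $w^+\in L$.

\begin{definition}\label{D:system}
A {\bf rule} for a finite set of words $X$ is an identity
\[
   X=\bigsqcup_{j=1}^{s} c\,Y_j^+Z_j \qquad (s\ge0,\ c\in\{\epsilon,\sigma_1\}),
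\]
by which we mean that $(j,y,z)\mapsto c\,y^+z$, for $y\in Y_j$ and $z\in Z_j$, is a bijection onto $X$. A {\bf system} is a finite list of sets, each of which is $\emptyset$, or $\{\epsilon\}$, or is given by a rule involving only earlier sets of the list.
\end{definition}

A rule gives $|X|=\sum_j|Y_j||Z_j|$, so the sizes of all sets in a system can be tabulated in order. Once this is done, Algorithm~\ref{A:word} produces their elements.

\begin{algorithm}[ht]
\caption{$\Word(X,r)$}\label{A:word}
\small\begin{algorithmic}[1]
\REQUIRE{A set $X$ of a system with tabulated sizes, and an integer $0\le r<|X|$.}
\ENSURE{A word in $X$.}
\IF{$X=\{\epsilon\}$}
  \RETURN{$\epsilon$}
\ENDIF
\STATE{Let $X=\bigsqcup_j c\,Y_j^+Z_j$ be the rule for $X$, and set $j:=1$.}
\WHILE{$r\ge|Y_j||Z_j|$}
  \STATE{$r:=r-|Y_j||Z_j|$\,;\, $j:=j+1$}
\ENDWHILE
\STATE{Write $r=q\,|Z_j|+q'$ with $0\le q'<|Z_j|$.}
\RETURN{$c\cdot\Word(Y_j,q)^+\cdot\Word(Z_j,q')$}
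\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{L:word}
The map $r\mapsto\Word(X,r)$ is a bijection from $\{0,\dots,|X|-1\}$ to $X$.
\end{lemma}

\begin{proof}
The algorithm maps the integers $r$ bijectively to the triples $(j,q,q')$ with $0\le q<|Y_j|$ and $0\le q'<|Z_j|$. The claim follows by induction along the list.
\end{proof}

To prove Theorem~\ref{T:main}, it is therefore enough to find a small system containing $L_{n,k}$. We then tabulate the sizes, choose $r$ uniformly in $\{0,\dots,|L_{n,k}|-1\}$, and return $\Word(L_{n,k},r)$.

\section{Half-pyramids}\label{S:pyramids}

We say that $p$ is a {\it prefix} of $w$, and write $p\pre w$, if $w\equiv px$ for some word~$x$. In contrast, `$w$ starts with $p$' always refers to the word $w$ as it is written. We shall use the following classical result.

\begin{lemma}[Garside {\cite[Theorem~H]{Garside}}]
Suppose that $\sigma_ix\equiv\sigma_jy$. If $i=j$, then $x\equiv y$. If $|i-j|\ge2$, then $x\equiv\sigma_jz$ and $y\equiv\sigma_iz$ for some word $z$. If $|i-j|=1$, then $x\equiv\sigma_j\sigma_iz$ and $y\equiv\sigma_i\sigma_jz$ for some word $z$.
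\end{lemma}

So common left factors can be cancelled, and one has
\begin{align}
  p\pre wx &\iff p\pre x
     &&\text{if $|i-j|\ge2$ for all $\sigma_i$ in $w$ and $\sigma_j$ in $p$,}\label{E:far}\\
  \sigma_j\pre\sigma_ix &\iff \sigma_j\sigma_i\pre x
     &&\text{if $|i-j|=1$.}\label{E:near}
\end{align}
(For~\eqref{E:far}, move the letters of $p$ past $w$ and cancel them, one at a time.)

For $m\ge0$ let $R_m=\sigma_1\sigma_2\cdots\sigma_m$.

\begin{lemma}\label{L:run}
If $2\le i\le m+1$, then $R_m\pre\sigma_ix$ if and only if $R_{\max\{m,i\}}\pre x$.
\end{lemma}

\begin{proof}
First let $m=i-1$. By~\eqref{E:far}, both conditions imply that $x\equiv R_{i-2}\,y$ for some $y$, and then $\sigma_ix\equiv R_{i-2}\,\sigma_iy$. After cancelling $R_{i-2}$, the conditions read $\sigma_{i-1}\pre\sigma_iy$ and $\sigma_{i-1}\sigma_i\pre y$. These are equivalent by~\eqref{E:near}.

Now let $m\ge i$. By the first case, both conditions imply that $x\equiv R_iy$ for some $y$, and then $\sigma_ix\equiv R_i\sigma_{i-1}y$. After cancelling $R_i$, the conditions read $\sigma_{i+1}\cdots\sigma_m\pre\sigma_{i-1}y$ and $\sigma_{i+1}\cdots\sigma_m\pre y$. These are equivalent by~\eqref{E:far}.
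\end{proof}

We need three elementary properties of $L$.
\begin{enumerate}[(L1)]
\item Every block of consecutive letters of a word in $L$ is in $L$, as otherwise it could be replaced by a greater one.
\item In a word of $L$, the index rises by at most one from each letter to the next. Otherwise, exchanging the two letters would give a greater word.
\item One has $\sigma_iw\in L$ if and only if $w\in L$ and no $\sigma_j$ with $j>i$ is a prefix of $\sigma_iw$. Indeed, a greater representative either starts with a greater letter or, by cancellation, comes from a greater representative of $w$.
\end{enumerate}

\begin{definition}
A {\bf half-pyramid} is a word in $L$ that is empty or starts with~$\sigma_1$. We denote the set of half-pyramids by $P$. The {\bf type} of $z\in P$ is the triple $(d(z),h(z),g(z))$, where:
\begin{itemize}
\item $d(z)$ is the largest $m$ such that $z$ starts with $R_m$.
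\item $h(z)$ is the largest index occurring in $z$, with $h(\epsilon)=0$.
\item $g(z)$, for $z\ne\epsilon$, is the largest index occurring from the second $\sigma_1$ of $z$ onwards, or $0$ if there is no second $\sigma_1$. We set $g(\epsilon)=\infty$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:prefixes}
Let $v\in P$.
\begin{enumerate}[\textup{(}a\textup{)}]
\item One has $R_m\pre v$ if and only if $m\le d(v)$.
\item For any word $x$, one has $\sigma_1\pre v^+x$ if and only if $R_{h(v)+1}\pre x$.
\item If the words $p$ and $w$ do not contain $\sigma_1$ and $p\pre wv$, then $p\pre w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $v\equiv R_mx$, then $v$ is lexicographically at least $R_mx$. By (L2), the $t$-th letter of $v$ has index at most $t$, so $v$ starts with $R_m$. The converse is trivial.

(b) We use induction on $|v|$, the case $v=\epsilon$ being trivial. Let $v=y\sigma_i$. Then $y\in P$ by (L1), and $i\le h(y)+1$ by (L2). By induction, $\sigma_1\pre y^+\sigma_{i+1}x$ if and only if $R_{h(y)+1}\pre\sigma_{i+1}x$. By Lemma~\ref{L:run}, this is equivalent to $R_{h(v)+1}\pre x$.

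(c) We use induction on $|w|$, and may assume that $p=\sigma_jp'$ with $j\ge2$. Since $v\in P$, the letter $\sigma_j$ is not a prefix of $v$. Hence $w$ is not empty, say $w=\sigma_iw'$.

We first show that $\sigma_j\pre w$, which is clear if $i=j$. Otherwise, let $q=\sigma_j$ if $|i-j|\ge2$, and $q=\sigma_j\sigma_i$ if $|i-j|=1$. Then $q\pre w'v$ by \eqref{E:far} or~\eqref{E:near}, so $q\pre w'$ by induction, and thus $\sigma_j\pre w$.

Now write $w\equiv\sigma_jw''$, where $w''$ does not contain $\sigma_1$. Cancelling $\sigma_j$ gives $p'\pre w''v$. By induction $p'\pre w''$, whence $p\pre w$.
\end{proof}

We can now prove the two decompositions.

\begin{proposition}\label{P:L}
The map $(u,v)\mapsto u^+v$ is a bijection from $L\times P$ to $L$.
\end{proposition}

\begin{proof}
Any word can be written in exactly one way as $u^+v$, where $v$ is empty or starts with $\sigma_1$: cut it just before its first $\sigma_1$, or at its end if there is none. If the word is in $L$, then $u\in L$ and $v\in P$ by (L1).

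Conversely, let $u\in L$ and $v\in P$. We show that $u^+v\in L$ by induction on $|u|$, the case $u=\epsilon$ being trivial. Let $u=\sigma_iy$, so that $y^+v\in L$ by induction. If $\sigma_j\pre u^+v$ with $j>i+1$, then $\sigma_j\pre u^+$ by Lemma~\ref{L:prefixes}(c), contradicting $u^+\in L$. Hence $u^+v\in L$ by (L3).
\end{proof}

\begin{proposition}\label{P:P}
The map $(u,v)\mapsto z=\sigma_1u^+v$ is a bijection from the set of pairs $(u,v)\in P\times P$ satisfying $d(v)\le g(u)$ to $P\setminus\{\epsilon\}$. Moreover,
\begin{equation}\label{E:type}
   d(z)=d(u)+1,\qquad h(z)=\max\{h(u)+1,h(v)\},\qquad g(z)=h(v).
\end{equation}
\end{proposition}

\begin{proof}
By (L1) and Proposition~\ref{P:L}, every non-empty $z\in P$ can be written uniquely as $\sigma_1u^+v$ with $u\in L$ and $v\in P$. By (L2) we have $u\in P$. The formulae~\eqref{E:type} are immediate from the definitions.

It remains to decide for which $u,v\in P$ the word $z=\sigma_1u^+v$ lies in $L$. By Proposition~\ref{P:L} we have $u^+v\in L$. This word is empty or starts with $\sigma_1$ or~$\sigma_2$, so it has no prefix $\sigma_j$ with $j\ge3$. By~\eqref{E:far}, neither has $z$. Thus, by (L3) and~\eqref{E:near},
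\[
    z\notin L \iff \sigma_2\pre z \iff \sigma_2\sigma_1\pre u^+v .
\]
If $u=\epsilon$, this does not happen, as $v\in P$; accordingly, $d(v)\le g(u)=\infty$. Otherwise, write $u=\sigma_1a^+b$ with $a,b\in P$, so that $g(u)=h(b)$ and $u^+v=\sigma_2a^{++}b^+v$. Then
\begin{align*}
  \sigma_2\sigma_1\pre u^+v
    &\iff \sigma_1\pre a^{++}b^+v &&\text{by cancellation}\\
    &\iff \sigma_1\pre b^+v       &&\text{by \eqref{E:far}}\\
    &\iff R_{g(u)+1}\pre v        &&\text{by Lemma~\ref{L:prefixes}(b)}\\
    &\iff d(v)>g(u)               &&\text{by Lemma~\ref{L:prefixes}(a).}\qedhere
\end{align*}
\end{proof}

\begin{example}
The non-empty half-pyramids of length at most $3$ are the following, where we write only the indices.
\[
\begin{array}{c|ccccccc}
 z    & 1 & 11 & 12 & 111 & 112 & 122 & 123\\ \hline
 d(z) & 1 & 1  & 2  & 1   & 1   & 2   & 3\\
 h(z) & 1 & 1  & 2  & 1   & 2   & 2   & 3\\
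 g(z) & 0 & 1  & 0  & 1   & 2   & 0   & 0
\end{array}
\]
The word $121$ is missing, since $u=v=\sigma_1$ violates $d(v)\le g(u)$. By Proposition~\ref{P:L}, a braid in $B_4^+$ corresponds to a triple of half-pyramids with $h\le1$, $h\le2$ and $h\le3$ respectively. The product
\[
 (1+t+t^2+t^3)(1+t+2t^2+3t^3)(1+t+2t^2+4t^3)=1+3t+8t^2+19t^3+\cdots
\]
gives the values $|L_{4,k}|=1,3,8,19$ for $k\le3$ found in~\cite[Section~2]{GGM}.
\end{example}

\section{Counting lex-representatives}\label{S:counting}

In this section we build the system required in Section~\ref{S:structure}, by sorting half-pyramids according to their length and type. Fix $n$ and $k$. Throughout, lengths range over $\{0,\dots,k\}$, the indices $d,h,h'$ range over $\{0,\dots,n-1\}$, and the indices $e,g,g'$ range over $\{0,\dots,n-1,\infty\}$. These ranges cover the types of all half-pyramids with $h(z)<n$.

\begin{definition}
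Let $P_l(d,h,g)$ be the set of half-pyramids of length $l$ and type $(d,h,g)$. Let $Q_l(e,h)$ be the set of half-pyramids $v$ of length $l$ with $d(v)\le e$ and $h(v)=h$.
\end{definition}

\begin{proposition}\label{P:system}
The sets $P_l(d,h,g)$, $Q_l(e,h)$ and $L_{i,l}$ \textup{(}$1\le i\le n$\textup{)} form a system. One has $P_0(0,0,\infty)=L_{1,0}=\{\epsilon\}$. The other sets $P_l(d,h,g)$ with $l=0$, $d=0$ or $g=\infty$ are empty, and so are the other sets $L_{1,l}$. The remaining sets are given by the rules
\begin{align}
  P_l(d,h,g)&=\bigsqcup_{\substack{j<l,\ h',\ g'\\ \max\{h'+1,\,g\}=h}}
       \sigma_1\,P_j(d-1,h',g')^+\,Q_{l-1-j}(g',g),\label{E:ruleP}\\
  Q_l(e,h)&=\bigsqcup_{d\le e,\ g}\{\epsilon\}^+P_l(d,h,g),\label{E:ruleQ}\\
  L_{i,l}&=\bigsqcup_{j\le l,\ h<i}L_{i-1,j}^{\,+}\;Q_{l-j}(\infty,h).\label{E:ruleL}
\end{align}
\end{proposition}

\begin{proof}
Rule~\eqref{E:ruleP} is Proposition~\ref{P:P}, with $u$ of length $j$ and type $(d-1,h',g')$. Rule~\eqref{E:ruleQ} is the definition of $Q_l(e,h)$, and rule~\eqref{E:ruleL} is Proposition~\ref{P:L}. If we list first the sets $L_{1,l}$, then the families $P_0,Q_0,P_1,Q_1,\dots,P_k,Q_k$, and then the sets $L_{i,l}$ by increasing $i\ge2$, each rule involves only earlier sets.
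\end{proof}

\section{Complexity analysis}\label{S:complexity}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:system} and Lemma~\ref{L:word}, the procedure described at the end of Section~\ref{S:structure} returns a uniformly random element of $L_{n,k}$. It remains to estimate its cost.

The system has $O(n^3k)$ sets, each with at most $n^k$ elements, which gives the bound on the storage. By Proposition~\ref{P:P}, the number $p_l$ of half-pyramids of length $l\ge1$ satisfies $p_l\le\sum_{j<l}p_jp_{l-1-j}$. It is therefore at most the $l$-th Catalan number, which is less than $4^l$. Hence the sizes appearing in \eqref{E:ruleP} and~\eqref{E:ruleQ} have $O(k)$ bits.

Consider the computation of the table. A term of one of the rules~\eqref{E:ruleP} is determined by $(l,j,d,h',g',g)$, since these indices determine~$h$. Looping over them takes $O(n^4k^2)$ additions and multiplications of $O(k)$-bit integers. The rules~\eqref{E:ruleQ} take $O(n^4k)$ additions of such integers, and the rules~\eqref{E:ruleL} take $O(n^2k^2)$ additions and multiplications of $O(k\ln n)$-bit integers. The total cost is $O(n^4k^{\alpha+2})$.

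Now consider $\Word(L_{n,k},r)$. It applies~\eqref{E:ruleL} at most $n-1$ times, scanning $O(nk)$ terms each time. It applies~\eqref{E:ruleP} once for each of the $k$ letters of the output, scanning $O(n^2k)$ terms each time. Each of these steps leads to at most one application of~\eqref{E:ruleQ}, which has $O(n^2)$ terms. So $O(n^3+n^2k^2)$ terms are scanned, at a cost of $O((k\ln n)^\alpha)$ each. In addition there are $O(n+k)$ divisions, shifts and concatenations, at a cost of $O((k\ln n)^2)$ each. All of this is within $O(n^4k^{\alpha+2})$.
\end{proof}

The table depends only on $n$ and $k$, so it can be reused for further braids. We have not implemented the algorithm, and our comparison with~\cite{GGM} concerns only the stated worst-case bounds.

\section{Lexicographic order and automata}\label{S:complements}

Algorithm~\ref{A:word} does not enumerate $L_{n,k}$ in lexicographic order, whereas the algorithm of~\cite{GGM} does. This is irrelevant for random generation, but it can also be achieved with our decompositions. For the time bound we use that $N$-bit integers can be multiplied in time $O(N\ln N\ln\ln N)$~\cite{SS}, and so in time $O(N^{1.1})$.

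\begin{proposition}
Given $n$, $k$ and $0\le r<|L_{n,k}|$, the word of $L_{n,k}$ with exactly $r$ lexicographic predecessors can be computed in time $O(n^4k^{\alpha+2})$.
\end{proposition}

\begin{proof}
We solve a more general problem. Given a finite ordered set with non-negative integer weights $W$, and a non-negative integer $r$ less than the total weight, find the element $w$ for which the {\it remainder} $r-\sum_{y<w}W(y)$ lies in $[0,W(w))$, together with this remainder. For a set of pairs $(u,v)$ in lexicographic order, this can be done in two steps. First find $u$, using $r$ and the weights $W_1(u)=\sum_vW(u,v)$. Then find $v$, using the remainder of the first step and the weights $W_2(v)=W(u,v)$.

Order words lexicographically, a proper initial segment counting as smaller. A half-pyramid is empty or starts with $\sigma_1$, which is smaller than every letter of a shifted word. Hence the bijections of Propositions~\ref{P:L} and~\ref{P:P} preserve the order. Let $X_i=\bigcup_{l\le k}L_{i,l}$, and let $P'$ be the set of half-pyramids in $X_n$. Giving weight $0$ to the pairs that do not yield a word of the set in question, we obtain two reductions.
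\begin{itemize}
\item A problem on $X_i$, for $i\ge2$, reduces to one on $X_{i-1}$ and one on $P'$. The problem on $X_1=\{\epsilon\}$ is trivial.
\item A problem on $P'$ has the answer $\epsilon$ if $r<W(\epsilon)$. Otherwise, after subtracting $W(\epsilon)$ from $r$, it reduces to two problems on $P'$.
\end{itemize}
We start with $X_n$, giving weight $1$ to the words of length $k$ and weight $0$ to the others. The first reduction occurs $n-1$ times, and the second occurs once for each letter of the output.

By~\eqref{E:type}, the weights on $P'$ always depend only on the length and the type, and the weights on $X_i$ depend only on the length. We store them as tables, with the value $0$ where there is no corresponding word. The total weight never increases, so all entries are at most $n^k$. The table $W_2$ is read off from $W$. In the first and the second reduction respectively, $W_1$ is given by
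\begin{align*}
  W_1(j)&=\sum_{l}\Big(\sum_{h<i}|Q_l(\infty,h)|\Big)\,W(j+l),\\
  W_1(j,d,h,g)&=\sum_{h'}\sum_{l}|Q_l(g,h')|\;W\big(j+l+1,\,d+1,\,\max\{h+1,h'\},\,h'\big).
\end{align*}

As a function of $j$, each sum over $l$ is a convolution of two sequences of $O(k)$ non-negative integers with $O(k\ln n)$ bits. Packing each sequence into one integer (Kronecker substitution) turns it into a product of two integers of $N=O(k^2\ln n)$ bits. With $m=\min\{n,k\}$, each entry of a type takes only $O(m)$ values. So the first reduction costs $O(m^3N^{1.1})$ and the second costs $O(m^4N^{1.1})$, including the writing of the tables. Since $nm^3+km^4=O(n^{3.9}k^{1.1})$, the total cost is $O(n^4k^{3.3})$. This is dominated by the bound of Section~\ref{S:complexity} for tabulating the numbers $|Q_l(e,h)|$.
\end{proof}

The explicit minimal automaton of~\cite{GGM} plays no role in our argument, and we do not reconstruct it. The lower bound on its size \cite[Proposition~5.5]{GGM} has a direct proof.

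\begin{proposition}
A deterministic finite state automaton accepting $\bigcup_kL_{n,k}$ has at least $2^{n-2}$ states.
\end{proposition}

\begin{proof}
Consider the $2^{n-2}$ words $w=\sigma_1\sigma_2^{e_2}\cdots\sigma_{n-1}^{e_{n-1}}$ with all $e_i\in\{1,2\}$. Let $2\le i\le n-1$, and write $w=x\,\sigma_{i-1}\sigma_i^{e_i}\,y$, where all indices in $y$ exceed~$i$. If $e_i=1$, then $w\sigma_{i-1}$ is equivalent to the greater word $x\,\sigma_i\sigma_{i-1}\sigma_i\,y$. If $e_i=2$, then the only relations that can be applied, starting from $w\sigma_{i-1}$, move the last letter within $y$, and they produce no greater word. Hence $w\sigma_{i-1}\in L$ if and only if $e_i=2$, so the words $w$ lead to pairwise distinct states.
\end{proof}

\end{document}
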